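\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\langle}
\newcommand{\cl}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\aut}{aut}

\title[Cut-and-close bijections for Tamari intervals]{Cut-and-close bijections for labelled $m$-Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-Mélou, Chapuy and Préville-Ratelle showed that a permutation of cycle type $(\lambda_1,\dots,\lambda_\ell)$ fixes $(mn+1)^{\ell-2}\prod_i\binom{(m+1)\lambda_i}{\lambda_i}$ labelled intervals of the $m$-Tamari lattice of size $n$. They left open the problem of proving this bijectively. We solve it for every $m$ and every cycle type. An interval with a marked cycle is turned into a decorated planar constellation, whose Eulerian tree is cut at one node and closed again. Repeating the operation produces a hypertree. We also prove, with generating functions, that planar double Hurwitz numbers appear when both paths of the interval are labelled.
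\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Context.} The $m$-Tamari lattices were introduced by Bergeron in the study of diagonal coinvariants in three sets of variables \cite{BPR12}. Their intervals were counted by Chapoton for $m=1$ \cite{Cha06}, and by Bousquet-Mélou, Fusy and Préville-Ratelle in general \cite{BFP11}. When the upper path is labelled by a parking function, the symmetric group acts on the intervals. Bergeron and Préville-Ratelle conjectured a product formula for the character of this action. At the identity, it says that there are $(m+1)^n(mn+1)^{n-2}$ labelled intervals. Bousquet-Mélou, Chapuy and Préville-Ratelle \cite{BCP13} proved the formula by solving a catalytic equation of unbounded order, and reported that they could not find a bijective proof.

There are many bijections for unlabelled intervals. For $m=1$, they lead to triangulations \cite{BB09}, to flows on forests \cite{CCP14} and to blossoming trees \cite{FFN25}. The subfamilies of new and greedy intervals are related to bipartite maps and constellations \cite{Fan21,BC24,BF26}. For general $m$, Pons built an involution exchanging rises and contacts \cite{Pon19}, and Burcroff, Lee and Mou recently encoded intervals by $m$-leafy trees and by tight gradings \cite{BLM26}. To our knowledge, none of these works yields the character formula.

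Our starting point comes from planar maps. Schabanel \cite{Sch25} explained quadratic identities for bipartite maps with prescribed degrees by the following principle. A rooted map is essentially an \emph{unrooted} Eulerian tree of Schaeffer \cite{Sch97}. Cutting such a tree leaves Eulerian trees with a marked leaf, and these can be rerooted and closed into maps with a marked vertex. The face degrees are left untouched.

\textbf{Contribution.} We use this principle to prove the character formula bijectively, for all $m$ and all cycle types. The formula follows from an identity that removes one cycle of the permutation. We prove this identity by cutting the Eulerian tree of a constellation at a node. The main new ingredient is a sliding procedure, which turns a marked interval into a constellation whose faces and vertices carry smaller pieces of the interval. These pieces are simply carried along by the cut.

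We also label the lower path, and show that the resulting character is a planar double Hurwitz number when this path is prime. We believe this formula to be new. Our proof of it is not bijective.

\textbf{Structure of the paper.} Section~\ref{sec:setting} states the results. Section~\ref{sec:loaded} encodes intervals by trees, and Section~\ref{sec:const} gives two encodings of constellations. The cutting bijection is built in Section~\ref{sec:cut} and iterated in Section~\ref{sec:char}. Section~\ref{sec:both} deals with Hurwitz numbers.

\section{Setting and presentation of the results}
\label{sec:setting}

\subsection{Definitions and notations}

We fix $m\geqslant1$ and write $M=m+1$ and $[k]=\{1,\dots,k\}$.

An \emph{$m$-ballot path} of size $n$ is a word with $n$ letters $N$ and $mn$ letters $E$, in which every prefix has at most $m$ times as many $E$ as $N$. An \emph{ascent} is a maximal run of letters $N$. The \emph{excursion} of a letter $N$ is the shortest factor that starts with it and is an $m$-ballot path. The \emph{$m$-Tamari order} is generated by the relations $P<Q$, where $Q$ is obtained from $P$ by exchanging a letter $E$ with the excursion that immediately follows it. An \emph{interval} is a pair $[P,Q]$ with $P\leqslant Q$.

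An interval is \emph{labelled} if the letters $N$ of $Q$ are numbered by $[n]$, increasingly in each ascent. A permutation $\sigma\in\mathfrak S_n$ acts by permuting the labels and sorting each ascent. It fixes a labelled interval if and only if each of its cycles lies within one ascent.

Only the lengths of the cycles matter here, so we replace cycles by \emph{cars}. A car is an object $c$ with an integer \emph{size} $|c|\geqslant1$. For a finite set $C$ of cars, let
\[ n(C)=\sum_{c\in C}|c|\qquad\text{and}\qquad v(C)=m\,n(C)+1. \]
A \emph{$C$-interval} is an interval $[P,Q]$ with an assignment of the cars of $C$ to the ascents of $Q$, such that the length of each ascent is the total size of its cars. We say that the cars \emph{fill} the ascents. Let $\cI(C)$ be the set of $C$-intervals and $I(C)$ its cardinality, so that $I(\varnothing)=1$. If $C$ is the set of cycles of $\sigma$, then $\cI(C)$ is the set of labelled intervals fixed by $\sigma$.

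\subsection{Counting formulas}

Here is the formula to be explained.

\begin{thm}[\cite{BCP13}]
For every set of cars $C$,
\begin{equation}
\tag{character formula}\label{eq:char}
I(C)=v(C)^{\#C-2}\prod_{c\in C}\binom{M|c|}{|c|}.
\end{equation}
\end{thm}

A \emph{pattern} of size $k\geqslant1$ is a $(k-1)$-subset of $\Z/Mk\Z$, up to translation by multiples of $M$. Let $\cN_k$ be the set of these patterns. The $k$ translations act freely, because the order of a stabilizer divides both $k$ and $k-1$. Hence
\begin{equation}\label{eq:patterns}
\#\cN_k=\frac1k\binom{Mk}{k-1}=\frac1{mk+1}\binom{Mk}{k}.
\end{equation}
The central identity is the following, where $*\notin C$ is a car of size $k\geqslant1$:
\begin{equation}
\tag{marked car identity}\label{eq:car}
I(C\cup\{*\})=\#\cN_k\sum_{C_0\sqcup\dots\sqcup C_{mk}=C}\ \prod_{i=0}^{mk}v(C_i)I(C_i).
\end{equation}

A \emph{$C$-hypertree} has $v(C)$ unlabelled vertices. Each car $c$ is given a pattern of size $|c|$ and an ordered list of $m|c|+1$ distinct vertices. The incidence graph between cars and vertices is required to be a tree.

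\begin{thm}\label{thm:main}
The \ref{eq:car} is realized by an explicit bijection. For every totally ordered set of cars $C\neq\varnothing$, it induces a bijection between $\cI(C)$ and $C$-hypertrees, and a bijection
\begin{equation}\label{eq:code}
[v(C)]\times\cI(C)\ \longleftrightarrow\ [v(C)]^{\#C-1}\times\prod_{c\in C}\big(\cN_{|c|}\times[m|c|+1]\big).
\end{equation}
\end{thm}

By \eqref{eq:patterns}, taking cardinalities in \eqref{eq:code} gives the \ref{eq:char}.

For our second result, call \emph{chain} of $P$ a maximal sequence of letters $N$, each of which immediately follows the excursion of the previous one. The path $P$ is \emph{prime} if the chain of its first letter has length $1$. Let $\lambda$ and $\mu$ be partitions of $n$ and $n-1$. Let $J(\lambda,\mu)$ count the intervals $[P,Q]$ with $P$ prime, where distinct cars of sizes $\lambda_i$ fill the ascents of $Q$, and distinct cars of sizes $\mu_j$ fill the chains of $P$ other than the first. This is the character of $\mathfrak S_n\times\mathfrak S_{n-1}$ on such intervals, labelled along ascents and along chains.

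For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts and $\aut\lambda$ the product of the factorials of their multiplicities. For partitions $\lambda,\nu$ of $n$, let $r=\ell(\lambda)+\ell(\nu)-2$. The planar \emph{double Hurwitz number} $H(\lambda,\nu)$ is $\aut\lambda\,\aut\nu/n!$ times the number of transitive tuples $(\alpha,\tau_1,\dots,\tau_r)$ in $\mathfrak S_n$, where $\alpha$ has type $\lambda$, the $\tau_i$ are transpositions, and $\alpha\tau_1\cdots\tau_r$ has type $\nu$.

\begin{thm}\label{thm:hurwitz}
With $r=\ell(\lambda)+\ell(\mu)-1$, we have
\[ J(\lambda,\mu)=\frac{m^r}{r!}\,H\big(\lambda,\mu\cup(1)\big). \]
\end{thm}

\subsection{Bijective strategy}

In the marked vertex identity of \cite{Sch25}, a map with a marked edge splits into two maps with a marked vertex. The \ref{eq:car} has the same shape, with $mk+1$ factors. It would follow in the same way if an interval were a map, a car a face, and $v(C)$ a number of vertices.

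This is not literally true, because several cars can share an ascent. However, it can be arranged for one mark at a time. We send an interval with a marked car to a constellation in which this car is a face. All the other cars are hidden in decorations of the remaining faces and vertices. The same construction, applied to a car of size $0$, sends the objects counted by $v(C)I(C)$ to decorated constellations with a marked vertex. Cutting the Eulerian tree then relates the two families.

\section{Intervals and loaded trees}
\label{sec:loaded}

This section only prepares the ground. Its first encoding is a variant of those of \cite{CCP14,Pon19}, and its bracket words and their reversal should be seen as a version of the $m$-leafy trees and the involution of \cite{BLM26}. We prove what we use.

\subsection{Loaded trees}

An \emph{$M$-ary tree} is either a leaf, or an inner node with an ordered list of $M$ subtrees. We identify a path $P$ with the tree whose prefix code is $PE$, where $N$ stands for an inner node and $E$ for a leaf. Inner nodes are numbered $1,\dots,n$ in prefix order. Ascents are then the maximal leftmost branches of inner nodes, and chains are the maximal rightmost ones.

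For $r\in[m]$, let $d_P(i,r)$ be the number of inner nodes in the first $r$ subtrees of node $i$.

\begin{prop}[{\cite[Propositions 4 and 5]{BFP11}}]\label{prop:order}
We have $P\leqslant Q$ if and only if $d_P(i,r)\leqslant d_Q(i,r)$ for all $i\in[n]$ and $r\in[m]$.
\end{prop}

In \cite{BFP11}, each $N$ is replaced by $m$ up steps of a Dyck path, and the criterion compares the sizes of their excursions. These sizes are the numbers $r+m\,d_P(i,r)$.

A \emph{loaded tree} is an $M$-ary tree with a non-negative integer, the \emph{load}, on each leaf. Its \emph{charge} $\ch$ is its number of inner nodes minus its total load. A sequence of objects is \emph{non-negative} if all the partial sums of their charges are non-negative. A loaded tree is \emph{valid} if, at every inner node, the first $m$ subtrees form a non-negative sequence. The load of the last leaf plays no role in this condition.

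Every leaf but the last one is, for a unique pair $(i,r)\in[n]\times[m]$, the last leaf of the $r$-th subtree of node $i$. We call it the leaf $(i,r)$. Given a path $P$, let $\kappa(i,r)$ be the number of inner nodes on the rightmost branch of the $r$-th subtree of node $i$ in $P$. We load the leaf $(i,r)$ of $Q$ by $\kappa(i,r)$, and the last leaf of $Q$ by the length of the first chain of $P$. Thus the nonzero loads are the lengths of the chains of $P$.

\begin{lemma}\label{lem:loads}
This is a bijection between intervals and valid trees of charge $0$.
\end{lemma}

\begin{proof}
View $P$ as a plane forest on $[n]$, numbered in prefix order. The children of $i$ are the inner nodes on the rightmost branches of its first $m$ subtrees, and they come in $m$ groups. The first $r$ groups and their descendants are the nodes $i+1,\dots,i+d_P(i,r)$. The forest is rebuilt from $\kappa$ by treating $i=n,\dots,1$ in turn: node $i$ adopts the first $\kappa(i,1)+\dots+\kappa(i,m)$ trees of the current forest. An array $\kappa$ comes from a path if and only if there are always enough trees.

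Fix $Q$ and an array $\kappa$. Suppose that all nodes $j>i$ have been treated successfully, with $d_P(j,\cdot)\leqslant d_Q(j,\cdot)$. Let $S=\{i+1,\dots,i+d_Q(i,r)\}$. For $j\in S$ we have $j+d_Q(j,m)\in S$, so $S$ contains all the descendants of $j$ in the forest. Hence $S$ is the union of the first few trees, and their number is $\#S-\sum_{j\in S}\sum_s\kappa(j,s)$. So node $i$ finds enough trees for its first $r$ groups, with $d_P(i,r)\leqslant d_Q(i,r)$, exactly when
\[ \kappa(i,1)+\dots+\kappa(i,r)+\sum_{j\in S}\sum_{s\in[m]}\kappa(j,s)\leqslant\#S. \]
This says that the first $r$ subtrees of $i$ in $Q$ have non-negative total charge. By induction and Proposition~\ref{prop:order}, the array comes from a path $P\leqslant Q$ if and only if it makes $Q$ valid. The last load is then determined by the total charge.
\end{proof}

\subsection{Reversal}

We now move the cars from the ascents to the leaves. The \emph{word} of a loaded tree is read in prefix order. An inner node gives an opening bracket $\op$. A leaf of load $j$ gives a bullet $\bullet$ followed by $j$ closing brackets $\cl$. Give to $\op$, $\bullet$ and $\cl$ the \emph{values} $-m$, $1$ and $0$, and add values along a word.

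\begin{lemma}\label{lem:words}
The words of valid trees of charge $0$ are exactly the well-bracketed words of value $1$ in which every factor going from a bracket $\op$ to its matching $\cl$ has positive value.
\end{lemma}

\begin{proof}
Recall that a word in $\op$ and $\bullet$ codes an $M$-ary tree if and only if it has value $1$ and its non-empty suffixes have positive value. The subtree of a node is then coded by the shortest factor of value $1$ starting at its letter.

We first claim that a loaded tree is valid if and only if the bracket of each inner node is still open at the last bullet of its subtree. Start reading at this bracket and count the excess of $\op$ over $\cl$. After the words of the first $r\leqslant m$ subtrees, the excess is $1$ plus their total charge. So the condition implies validity. Conversely, assume validity. By induction, from the start of a subtree to its last bullet, the excess never goes below its value at that start. It then decreases until the end of the word of that subtree. So it stays positive until the last bullet of the $M$-th subtree.

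In particular, the word of a valid tree of charge $0$ is well bracketed. A node opened within a matched pair of brackets is closed within it, so its whole subtree is coded there. Once the letters $\cl$ are erased, the factor is thus a non-empty concatenation of codes of trees, and its value is positive.

Conversely, take a word as in the statement. It has no factor $\op\,\cl$, so each maximal run of letters $\cl$ follows a bullet. A suffix starting with $\op$ or $\bullet$ is a concatenation of matched factors, bullets and unmatched letters $\cl$, so its value is positive. Hence we have the word of a loaded tree of charge $0$. Values increase by steps of $1$, so a matched factor contains the shortest factor of value $1$ starting at its first letter. By the claim, the tree is valid.
\end{proof}

Let $\cT(C)$ be the set of valid trees of charge $0$ with an assignment of the cars of $C$ to the leaves, such that each load is the total size of the cars on that leaf. Such a tree has $n(C)$ inner nodes and $v(C)$ leaves.

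\begin{prop}\label{prop:IT}
There is an explicit bijection between $\cI(C)$ and $\cT(C)$.
\end{prop}

\begin{proof}
Encode $[P,Q]$ by a word, using Lemmas~\ref{lem:loads} and~\ref{lem:words}. The ascents of $Q$ are the maximal runs of letters $\op$. Reverse the word and exchange $\op$ and $\cl$. This is an involution on the words of Lemma~\ref{lem:words}. It turns these runs into the maximal runs of letters $\cl$, that is, into the nonzero loads. Each run keeps its cars.
\end{proof}

\section{Constellations and Eulerian trees}
\label{sec:const}

\subsection{Constellations}

Consider a planar map whose faces are properly colored in black and white. Assume that black faces, called \emph{polygons}, have degree $M$, and that white faces have degrees divisible by $M$. Orient each edge with its black face on the left. A \emph{coloring} gives each vertex a color in $\Z/M\Z$, increasing by $1$ along each edge. A \emph{constellation} is such a map with a coloring and a root polygon $\rho$. Its \emph{cells} are its vertices and its white faces. A vertex has \emph{size} $0$, and a white face of degree $Mj$ has size $j$.

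We use the classical description by permutations \cite{BS00}. Let $\sigma_1,\dots,\sigma_M$ act transitively on a finite set $\Omega$, and let $\phi=\sigma_1\cdots\sigma_M$. Writing $\cyc$ for the number of cycles, we have
\begin{equation}\label{eq:genus}
\cyc(\phi)+\sum_r\cyc(\sigma_r)=m\,\#\Omega+2-2g
\end{equation}
for an integer $g\geqslant0$, the genus. Constellations are the tuples of genus $0$ with a marked point $\rho\in\Omega$, up to relabelling. Points are polygons, cycles of $\sigma_r$ are vertices of color $r$, and cycles of length $j$ of $\phi$ are white faces of size $j$. The cycle of $\phi$ containing $\rho$ is the \emph{root face}.

A \emph{skeleton} is a loaded tree, not reduced to a leaf, in which \emph{all} $M$ subtrees of each inner node form a non-negative sequence. The next lemma is the decomposition of constellations by deletion of the root polygon, see \cite{Fan16,CD22}.

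\begin{lemma}\label{lem:skeleton}
There is a bijection between constellations and skeletons. The size of the root face is the charge. The other cells correspond to the leaves, sizes becoming loads. A vertex of color $r\in[M]$ corresponds to a leaf which is an $r$-th child.
\end{lemma}

\begin{proof}
Let $\sigma'_r$ be obtained from $\sigma_r$ by deleting $\rho$ from its cycle and making it a fixed point. Then $\sigma_r=\sigma'_r\,(\rho\ a_r)$, with $a_r=\sigma_r^{-1}(\rho)$ and the convention $(\rho\ \rho)=\mathrm{id}$. Setting $b_r=(\sigma'_{r+1}\cdots\sigma'_M)^{-1}(a_r)$, we get
\[ \phi=\sigma'_1\cdots\sigma'_M\,(\rho\ b_1)\cdots(\rho\ b_M). \]
The tuple $(\sigma_r)$ is equivalent to the data of $(\sigma'_r)$ and $(b_r)$. Let the $\sigma'_r$ have $q$ orbits on $\Omega\setminus\{\rho\}$, of genera $g_1,\dots,g_q$. Transitivity means that each orbit contains some $b_r$.

Multiply by the factors $(\rho\ b_r)$ one at a time. Each step is idle, or cuts the cycle of $\rho$, or joins it to another cycle. Let $q'$ be the number of joins. The first visit to an orbit is a join, so $q'\geqslant q$. Each idle step accounts for one fixed point $\rho$ of some $\sigma_r$. Counting cycles in \eqref{eq:genus} then gives $g=\sum_i g_i+q'-q$. So $g=0$ if and only if all orbits have genus $0$ and all joins are first visits.

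In this case, let $L$ be the length of the cycle of $\rho$ before step $r$. We define the $r$-th subtree of the skeleton as follows.
\begin{itemize}
\item If the step is idle, $\rho$ alone forms a vertex of color $r$. Take a leaf of load $0$.
\item If the step cuts off a cycle of length $j$, take a leaf of load $j$. Each $j\in[L-1]$ comes from exactly one choice of $b_r$. The cycle cut off is never touched again, so it is a white face.
\item If the step is a join, take the skeleton of the orbit of $b_r$, rooted at $b_r$. Then $L$ increases by the size of its root face, and its other white faces are never touched.
\end{itemize}
At each step, $L-1$ is the total charge of the subtrees already defined. So the only constraint is that they form a non-negative sequence, and the lemma follows by induction.
\end{proof}

\subsection{Eulerian trees}

A \emph{blossoming tree} is a disc obtained by gluing \emph{nodes} side to side in a tree-like way, always a black node to a white one. A black node is an $M$-gon, and a white node is an $Mj$-gon for some $j\geqslant1$, called its size. Orientations and colorings are defined as for constellations. The color of a side is that of its origin. The sides that are not glued are the \emph{stems}, and each is black or white like its node.

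An inner edge splits the tree into its \emph{black part} and its \emph{white part}, named after the node incident to the edge. The \emph{weight} of a tree, or of a part, is its number of white stems minus its number of black stems. As all degrees are multiples of $M$, black parts have weight $1$ and white parts weight $-1$ modulo $M$.

A blossoming tree is \emph{Eulerian} if it has weight $M$ and every black part has weight at most $1$. For an inner edge of a tree of weight $M$, we have
\begin{equation}\label{eq:parts}
\text{black weight}\leqslant1\iff\text{white weight}\geqslant m\iff\text{white weight}\geqslant0.
\end{equation}
So the condition can be checked on either part.

The following theorem of Bousquet-Mélou and Schaeffer extends \cite{Sch97}. We need to follow vertices and colors, so we include a proof, by the usual method of leftmost geodesics.

\begin{thm}[\cite{BS00}]\label{thm:closure}
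There is a bijection between constellations and colored Eulerian trees. It sends white faces to white nodes of the same size, and vertices to white stems of the same color.
\end{thm}

\begin{proof}
Let $\tau$ be a spanning tree of a constellation, with all edges directed towards a vertex $o$. Let $h(u)$ be the depth of $u$ in $\tau$. Cutting the sphere along $\tau$ gives a blossoming tree of weight $0$. Follow its boundary with the disc on the left. Then $h$ increases by $1$ along white stems and decreases by $1$ along black stems. So $\tau$ is recovered by matching stems cyclically like brackets, white ones opening, and $o$ is where the running weight is minimal. Conversely, this matching closes any blossoming tree of weight $0$ into a planar map with such a spanning tree.

Let $e\notin\tau$ go from $u$ to $u'$. Its two parts are the two sides of the cycle that it forms with $\tau$. Edges of $\tau$ outside this cycle contribute $0$ to their weights. On the cycle, the black part gets white stems from the path leaving $u$, and black stems from the path leaving $u'$. So it has weight $h(u)-h(u')$, and the white part has the opposite weight.

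Call $\tau$ \emph{good} if, for each $e\notin\tau$, the part not containing $\rho$ has weight at most $1$ when it is black, and at least $0$ when it is white. Let $d(u)$ be the directed distance from $u$ to $o$. Call an edge \emph{tight} if $d$ decreases by $1$ along it. Then $\tau$ is good if and only if $h=d$ and every tight edge outside $\tau$ has $\rho$ in its white part.

There is a unique good tree directed towards $o$. Indeed, choose the outgoing edge of each vertex $u\neq o$ by increasing distance. The tight edges leaving $u$, continued to $o$ along the edges already chosen, cut the sphere into regions. Each region has exactly one corner at $u$, and one of them contains $\rho$. The condition holds for the tight edges leaving $u$ exactly when we choose the one with this region on its left.

\smallskip\noindent\textbf{Opening:} Let $o$ be the vertex of color $1$ of $\rho$, and cut along the good tree. Because of the colors, the vertex $i$ steps before $o$ on $\rho$ is at distance $i$, for $0\leqslant i\leqslant m$. So the $m$ edges of $\rho$ that do not leave $o$ are tight. Since $\rho$ is their black face, they lie in $\tau$. Thus $\rho$ is a node with $m$ stems. Delete it, so that the edge leaving $o$ becomes a white stem $s$ of color $1$. The result has weight $M$, and it is Eulerian by \eqref{eq:parts}. Associate $s$ with $o$, and with any other vertex the white stem coming from its outgoing edge in $\tau$.

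\smallskip\noindent\textbf{Closure:} Take a colored Eulerian tree and a white stem $s$. Glue a black node $\rho$ on $s$ and match the stems. This gives a constellation with a good tree. The tree is directed towards the origin of $s$ if and only if the boundary of the Eulerian tree, read starting with $s$, has positive running weights only.

Repeat this boundary periodically, so that the running weight gains $M$ in each period. The suitable stems are the last up steps to each level. There are $M$ of them per period, and they end at levels that are distinct modulo $M$. Color plus running weight is constant modulo $M$, so exactly one of them has color $1$. Hence each colored Eulerian tree is the opening of exactly one constellation.
\end{proof}

\section{A bijection for the marked car identity}
\label{sec:cut}

\subsection{Cutting Eulerian trees}

A \emph{star} is a black node with $m$ stems and one \emph{loose} side, by which it can be glued. A \emph{branch} is obtained by gluing a new black node on a white stem of an uncolored Eulerian tree, and declaring loose one of the $m$ other sides of this node. Loose sides are not counted as stems, so a star has weight $1-M$ and a branch has weight $1$. A \emph{piece} is either a branch or a single white stem.

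The next lemma replaces the rerooting lemma of \cite{Sch25}, with colors in the role of signs.

\begin{lemma}[Rerooting]\label{lem:reroot}
Branches are in bijection with constellations having a marked vertex whose color is not $1$. The white nodes and white stems of the branch correspond to the unmarked cells.
\end{lemma}

\begin{proof}
Color the branch so that its loose side has color $1$, and delete the black node carrying this side. We obtain a colored Eulerian tree with a marked white stem. The $m$ positions of the loose side give this stem the $m$ colors other than $1$. Now apply Theorem~\ref{thm:closure}.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Colored Eulerian trees with a marked white node of size $k$ are in bijection with pairs made of a pattern of size $k$ and a list of $mk+1$ pieces. The white stems and the unmarked white nodes are distributed among the pieces.
\end{lemma}

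\begin{proof}
Consider a black node glued to the marked node. Each of its $m$ other sides is a stem, of weight $-1$, or leads to a white part, of weight at least $m$. The total is at most $1$. So either all of them are stems, or exactly one leads to a white part, which has weight $m$. The first case is a star. In the second case, the white part completed by a white stem has weight $M$ and is Eulerian by \eqref{eq:parts}, so we have a branch.

Thus each of the $Mk$ sides of the marked node holds a star or a piece. The total weight is $M$ if and only if there are $k-1$ stars. Conversely, any such assembly is Eulerian, as one sees by checking \eqref{eq:parts} on the parts that avoid the marked node.

There are $k$ ways to number the sides of this node cyclically by $\Z/Mk\Z$, so that numbers and colors agree modulo $M$. The positions of the stars define a pattern. Exactly one numbering gives the lexicographically smallest representative of this pattern. We list the pieces in the order of that numbering.
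\end{proof}

\subsection{From loaded trees to constellations}

In this subsection all loads of valid trees are made of cars, and distinct trees carry distinct cars. We fix a special car $*$ of size $k\geqslant0$. The value $k=0$ is now allowed. In that case $*$ just marks a leaf, so $\cT(C\cup\{*\})$ has cardinality $v(C)I(C)$.

A valid tree is \emph{ordinary} if it does not carry $*$. A \emph{germ} is defined recursively as one of the following.
\begin{itemize}
\item The car $*$ itself, with charge $-k$.
\item A non-negative sequence $(x_1,\dots,x_M)$ with $x_1\neq*$, in which one entry is a germ and the others are ordinary trees. Its charge is $1+\sum_r\ch(x_r)$, which is positive.
\end{itemize}

\noindent\textbf{The sliding $\Theta$:} Let $a$ be a valid tree carrying $*$, of any charge. We define $\Theta(a)=(t,X)$. If $*$ is on the last leaf of $a$, remove it to get $t$, and set $X=*$. Otherwise let $a_1,\dots,a_M$ be the subtrees of the root. Let $a_r$ be the one carrying $*$, and let $\Theta(a_r)=(t',X')$.
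\begin{enumerate}
\item If $r=M$, set $t=t'$ and $X=(a_1,\dots,a_m,X')$.
\item If $r\leqslant m$ and $X'\neq*$, set $t=a_M$ and
\[X=(a_1,\dots,a_{r-1},X',t',a_{r+1},\dots,a_m).\]
\item If $r\leqslant m$ and $X'=*$, set $t=a_M$ and
\[X=(a_1,\dots,a_{r-1},t',*,a_{r+1},\dots,a_m).\]
\end{enumerate}

\begin{lemma}[Sliding]\label{lem:slide}
The mapping $\Theta$ is a bijection from valid trees carrying $*$ to pairs made of an ordinary tree and a germ. It satisfies $\ch(a)=\ch(t)+\ch(X)$, and it keeps every leaf with its cars other than $*$.
\end{lemma}

\begin{proof}
The statements on charges and leaves are immediate by induction. Note also that $X=*$ if and only if $*$ is on the last leaf.

We claim that in each case $X$ is non-negative if and only if $(a_1,\dots,a_m)$ is. The partial sums of $X$ are those of $(a_1,\dots,a_m)$ together with one extra sum. In cases (1) and (2) we have $X'\neq*$, so $\ch(X')>0$, and the extra sum exceeds the previous one (which is $0$ if there is none). In case (3) we have $\ch(*)\leqslant0$, so the extra sum is at least the next one. This proves the claim, and $X$ is a germ.

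Conversely, take a pair $(t,X)$. If $X=*$, put $*$ on the last leaf of $t$, which does not affect validity. Otherwise let $x_p$ be the entry of $X$ which is a germ. Exactly one case can have produced the pair:
\begin{itemize}
\item case (1) if $x_p\neq*$ and $p=M$, with $a_M=\Theta^{-1}(t,x_p)$;
\item case (2) if $x_p\neq*$ and $p\leqslant m$, with $a_p=\Theta^{-1}(x_{p+1},x_p)$;
\item case (3) if $x_p=*$, so that $p\geqslant2$, with $a_{p-1}=\Theta^{-1}(x_{p-1},*)$.
\end{itemize}
By induction on the depth of $X$, this determines a unique tree $a$. It is valid by the claim, and $\Theta(a)=(t,X)$.
\end{proof}

An \emph{atom} is an ordinary tree of non-positive charge. A \emph{stuffed constellation} is a constellation with a marked cell, the \emph{hole}, in which every other cell carries an atom, of charge $-j$ if the cell has size $j$. If the hole is a vertex, its color must differ from $1$. We also count a single atom of charge $0$ as a \emph{trivial} stuffed constellation with a hole of size $0$.

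\begin{prop}\label{prop:stuff}
For every $k\geqslant0$, there is a bijection between $\cT(C\cup\{*\})$ and stuffed constellations with set of cars $C$ and a hole of size $k$. The leaves of the tree correspond to the leaves of the atoms.
\end{prop}

\begin{proof}
The $M$ subtrees of an ordinary tree of charge $j>0$ form a non-negative sequence: the first $m$ do by validity, and the total is $j-1$. Conversely, any non-negative sequence of $M$ ordinary trees forms an ordinary tree of positive charge. We can therefore unfold such a tree from its root, stopping at subtrees which are atoms. This identifies ordinary trees of charge $j>0$ with skeletons of charge $j$ in which each leaf of load $i$ carries an atom of charge $-i$.

In the same way, a germ other than $*$ is a skeleton in which one leaf is marked and all the others carry atoms. The marked leaf has load $k$ and is not a first child. For $k\geqslant1$, the latter condition is automatic. By Lemma~\ref{lem:skeleton}, we view all these skeletons as constellations.

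Now let $a$ have charge $0$ and $\Theta(a)=(t,X)$, so that $\ch(t)=-\ch(X)$.
\begin{itemize}
\item If $X\neq*$, then $X$ is a constellation with a hole distinct from its root face. This face has size $\ch(X)$, and we stuff it with $t$.
\item If $X=*$ and $k\geqslant1$, then $t$ is a constellation with a root face of size $k$. We take this face as the hole.
\item If $X=*$ and $k=0$, then $t$ is a trivial stuffed constellation.
\end{itemize}
By Lemma~\ref{lem:slide}, each stuffed constellation is obtained exactly once.
\end{proof}

For example, take $m=2$ and $C=\{c\}$, with $|c|=|*|=1$. There are $3$ stuffed constellations with one polygon, since $c$ lies in the atom of one of the three vertices. There are $3$ constellations with two polygons and two white faces, and either face can be the hole. This gives the $3+6=9$ labelled intervals of size $2$.

\subsection{The bijection on intervals}

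Let $k\geqslant1$ again. By Proposition~\ref{prop:IT}, we can work with valid trees.

\smallskip\noindent\textbf{The separation:} Start from a tree of $\cT(C\cup\{*\})$.
\begin{enumerate}
\item \textbf{Slide.} Turn it into a stuffed constellation whose hole is a face of size $k$ (Proposition~\ref{prop:stuff}).
\item \textbf{Open.} Take its colored Eulerian tree (Theorem~\ref{thm:closure}). The hole becomes a marked white node. The atoms now sit on the white stems and on the other white nodes.
\item \textbf{Cut.} Remove the marked node, to get a pattern and $mk+1$ pieces (Lemma~\ref{lem:cut}).
\item \textbf{Close.} Turn each branch into a stuffed constellation whose hole is a vertex (Lemma~\ref{lem:reroot}). A piece reduced to a stem, with its atom, is a trivial stuffed constellation.
\item \textbf{Slide back.} Turn each of these into a valid tree of charge $0$ with a marked leaf (Proposition~\ref{prop:stuff}, for a car of size $0$).
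\end{enumerate}

Every step is a bijection, and steps (2) to (4) move the atoms without changing them. We have proved the following statement, which is the \ref{eq:car}.

\begin{thm}\label{thm:separation}
The separation is a bijection from $\cT(C\cup\{*\})$ to the set of pairs made of a pattern of size $k$ and a list $(t_i,f_i)_{0\leqslant i\leqslant mk}$. Here $t_i\in\cT(C_i)$ with $C_0\sqcup\dots\sqcup C_{mk}=C$, and $f_i$ is a leaf of $t_i$. The leaves of the initial tree correspond bijectively to those of the trees $t_i$.
\end{thm}

\section{A bijection for the character formula}
\label{sec:char}

We now complete the proof of Theorem~\ref{thm:main}.

\subsection{Interpretation in hypertrees}

We associate with each $t\in\cT(C)$ a $C$-hypertree whose vertices are the leaves of $t$. If $C=\varnothing$, it is a single vertex. Otherwise let $*$ be the largest car, and apply the separation. By induction, each $t_i$ gives a hypertree on its leaves. Take their union, and give to $*$ the pattern obtained and the list $(f_0,\dots,f_{mk})$.

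Conversely, deleting $*$ from a $C$-hypertree leaves a pattern and a list of $mk+1$ hypertrees, each with a marked vertex. A hypertree has no non-trivial automorphism, because its cars are distinct and its lists are ordered. So by induction, a hypertree with a marked vertex comes from a unique pair $(t_i,f_i)$. By Theorem~\ref{thm:separation}, our mapping is a bijection.

This bijection depends on the order of the cars, and some such choice is unavoidable. For $m=1$ and three cars of size $1$, a cyclic permutation of the cars fixes five intervals but only two hypertrees.

\subsection{Translation to words}

The last step is the classical Prüfer code. Write $v=v(C)$ and $\ell=\#C$. Leaves are ordered from left to right, so $[v]\times\cI(C)$ is in bijection with $C$-hypertrees rooted at a vertex.

In such a hypertree, the vertex of a car which is closest to the root is its \emph{parent}, and its other vertices are its \emph{children}. For each car $c$, record its pattern and the position of its parent in its list. This gives the factor $\cN_{|c|}\times[m|c|+1]$. Number the vertices by $[v]$: first the root, then the children of the first car in the order of its list, and so on. It remains to encode the function $C\to[v]$ giving the parents. It is arbitrary, except that it must create no cycle.

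Repeatedly delete the smallest car none of whose children is the parent of a remaining car, and record its parent. This gives a word $\pi_1\cdots\pi_\ell$ with $\pi_\ell=1$. The $i$-th deleted car is the smallest remaining car with no child among $\pi_i,\dots,\pi_\ell$, so the word determines the function.

For any word on $[v]$ ending with $1$, such a car exists at each step, since $\ell-i+1$ cars remain and at most $\ell-i$ are excluded. Its parent $\pi_i$ is the root or a child of a car deleted later, so no cycle is created. Thus $\pi_1\cdots\pi_{\ell-1}$ ranges over all of $[v]^{\ell-1}$. This proves \eqref{eq:code} and Theorem~\ref{thm:main}. \qed

\section{Labelling both paths}
\label{sec:both}

To prove Theorem~\ref{thm:hurwitz}, we show that two series solve the same system. All series are formal in $p_1,p_2,\dots$ and $q_1,q_2,\dots$, and their coefficients are Laurent polynomials in $x$. Consider
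\begin{equation}\label{eq:system}
y=\sum_{k\geqslant1}p_kx^{-k}+\sum_{k\geqslant1}y_kx^k,\qquad
[x^s]\,\frac{1-e^{-\beta sy}}{\beta s}=q_s\quad\text{for all }s\geqslant1,
\end{equation}
where the unknowns $y_k$ are series in $p,q$ without constant term. The $s$-th equation reads $y_s=q_s+\cdots$, where the remaining terms have degree at least $2$ in the $p_k$ and $y_k$. So there is at most one solution.

\subsection{The series of intervals}

Define $u_k$, $w_k$ and $a_k$ by
\[ U(z)=\sum_{k\geqslant0}u_kz^k=e^{\sum_kp_kz^k},\qquad
W(z)=\sum_{k\geqslant0}w_kz^k=e^{\sum_kq_kz^k}=\frac1{1-\sum_{k\geqslant1}a_kz^k}. \]
Let $\Gamma(x)$ count intervals $[P,Q]$, including the empty one. An ascent of length $k$ of $Q$ contributes $w_k$. A chain of length $k$ of $P$ contributes $x^k$ if it is the first one, and $u_k$ otherwise. By the exponential formula,
\begin{equation}\label{eq:J}
[x^1]\log\Gamma=[x^1]\Gamma=\sum_{\lambda,\mu}J(\lambda,\mu)\frac{q_\lambda p_\mu}{\aut\lambda\,\aut\mu},
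\end{equation}
where $q_\lambda=\prod_iq_{\lambda_i}$ and $p_\mu=\prod_jp_{\mu_j}$.

\begin{lemma}\label{lem:tamari}
Let $R=U(1/x)\Gamma(x)$. Then $y=\log R$ solves \eqref{eq:system} for $\beta=m$.
\end{lemma}

\begin{proof}
Count valid trees with $x$ marking the charge, a factor $u_k$ per leaf of load $k$, and a factor $w_k$ per ascent of length $k$. By Lemma~\ref{lem:loads}, $\Gamma$ counts those whose last leaf has load $0$. So $R$ counts all of them.

Put $x=\xi^m$ and $G=\xi R$, so that a tree $t$ has exponent $m\ch(t)+1$ in $G$. Let $\psi_0=1$, and let $\psi_j$ be the part of $G\psi_{j-1}$ with positive powers of $\xi$.

Since $w_b=\sum_ka_kw_{b-k}$ for $b\geqslant1$, we may remove from a tree the top $k$ inner nodes of its leftmost branch, with a factor $a_k$. This leaves valid trees $t_1,\dots,t_{mk+1}$. Validity at the removed nodes means that $\ch(t_1)+\dots+\ch(t_j)+i-1\geqslant0$ whenever $j=(i-1)m+r$ with $i\in[k]$ and $r\in[m]$. Equivalently, $\sum_{l\leqslant j}(m\ch(t_l)+1)>0$ for all $j\in[mk]$. Therefore
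\[ \Gamma=1+\Gamma\sum_ka_k\psi_{mk}. \]

Let $z$ be a new formal variable, and let $K=1-\sum_ka_k\sum_{j=0}^{mk}\psi_jz^{mk-j}$. For every $L$,
\[ (G-z)\sum_{j=0}^L\psi_jz^{L-j}=G\psi_L-z^{L+1}+\sum_{j=1}^L(G\psi_{j-1}-\psi_j)z^{L+1-j}. \]
So $(G-z)K$ and $G/\Gamma=\xi U(\xi^{-m})$ differ only by non-positive powers of $\xi$. Hence $R(1-z/G)K$ equals $1$ plus negative powers of $\xi$, and its logarithm has no term in $\xi^0$. Neither has $\log R=\log U(1/x)+\log\Gamma$. The series $K$ has no negative power of $\xi$, and $[\xi^0]K=1/W(z^m)$. It follows that
\[ [\xi^0]\log(1-z/G)=\log W(z^m). \]
The coefficient of $z^{ms}$ gives $-[x^s]R^{-ms}/(ms)=q_s$.
\end{proof}

\subsection{The series of Hurwitz numbers}

Let
\[ F=\sum_{\lambda,\nu}\frac{\beta^r}{r!}H(\lambda,\nu)\frac{q_\lambda p_\nu}{\aut\lambda\,\aut\nu},\qquad r=\ell(\lambda)+\ell(\nu)-2, \]
and set $y_k=k\,\partial F/\partial p_k$. At $\beta=0$ we have $y_k=q_k$. The planar cut-and-join equation \cite{GJ97,GJV05} states that
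\[ \frac{\partial F}{\partial\beta}=\frac12\sum_{i,j\geqslant1}\big(p_ip_j\,y_{i+j}+p_{i+j}\,y_iy_j\big)=\frac16[x^0]y^3, \]
with $y$ as in \eqref{eq:system}. The next lemma is a form of the string equations of \cite{Tak12}.

\begin{lemma}\label{lem:hurwitz}
This series $y$ solves \eqref{eq:system}.
\end{lemma}

\begin{proof}
Consider the derivation $D=\partial_\beta-\frac12\sum_jj\,([x^{-j}]y^2)\,\partial_{p_j}$. Differentiating the cut-and-join equation with respect to $p_k$ gives $Dy_k=\frac k2[x^k]y^2$. Together with the value of $Dp_k$, this means that $Dy=y\,x\partial_xy$.

Let $f=\int_0^ye^{-\beta s\eta}d\eta$ and $\Phi=\int_0^y\eta\,e^{-\beta s\eta}d\eta$. Then $Df=-s\Phi+x\partial_x\Phi$, so $D([x^s]f)=0$. Thus $[x^s]f-q_s$ is annihilated by $D$ and vanishes at $\beta=0$. It is zero, by induction on the powers of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
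By Lemmas~\ref{lem:tamari} and~\ref{lem:hurwitz} and uniqueness,
\[ \log\Gamma(x)=\sum_{k\geqslant1}kx^k\,\frac{\partial F}{\partial p_k}\Big|_{\beta=m}. \]
This determines the joint distribution of ascents and chains on all intervals. Comparing the coefficient of $x$ with \eqref{eq:J} gives the theorem.
\end{proof}

\begin{thebibliography}{BLM26}

\bibitem[BB09]{BB09} O. Bernardi and N. Bonichon. Intervals in Catalan lattices and realizers of triangulations. \emph{J. Combin. Theory Ser. A} 116, 2009.

\bibitem[BC24]{BC24} M. Bousquet-Mélou and F. Chapoton. Intervals in the greedy Tamari posets. \emph{Comb. Theory} 4, 2024.

\bibitem[BCP13]{BCP13} M. Bousquet-Mélou, G. Chapuy and L.-F. Préville-Ratelle. The representation of the symmetric group on $m$-Tamari intervals. \emph{Adv. Math.} 247, 2013.

\bibitem[BF26]{BF26} P. Biane and W. Fang. Decomposition of greedy Tamari intervals and bipartite planar maps. arXiv:2607.01206.

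\bibitem[BFP11]{BFP11} M. Bousquet-Mélou, É. Fusy and L.-F. Préville-Ratelle. The number of intervals in the $m$-Tamari lattices. \emph{Electron. J. Combin.} 18(2), P31, 2011.

\bibitem[BLM26]{BLM26} A. Burcroff, K. Lee and L. Mou. Bijecting $m$-Tamari intervals, trees, and tight gradings. arXiv:2611.10154.

\bibitem[BPR12]{BPR12} F. Bergeron and L.-F. Préville-Ratelle. Higher trivariate diagonal harmonics via generalized Tamari posets. \emph{J. Comb.} 3, 2012.

\bibitem[BS00]{BS00} M. Bousquet-Mélou and G. Schaeffer. Enumeration of planar constellations. \emph{Adv. in Appl. Math.} 24, 2000.

\bibitem[CCP14]{CCP14} F. Chapoton, G. Châtel and V. Pons. Two bijections on Tamari intervals. arXiv:1311.4382.

\bibitem[CD22]{CD22} G. Chapuy and M. Do{\l}\c{e}ga. Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions. \emph{Adv. Math.} 409, 2022.

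\bibitem[Cha06]{Cha06} F. Chapoton. Sur le nombre d'intervalles dans les treillis de Tamari. \emph{Sém. Lothar. Combin.} 55, 2006.

\bibitem[Fan16]{Fan16} W. Fang. \emph{Enumerative and bijective aspects of combinatorial maps: generalization, unification and application}. PhD thesis, arXiv:1608.00881.

\bibitem[Fan21]{Fan21} W. Fang. Bijective link between Chapoton's new intervals and bipartite planar maps. \emph{European J. Combin.} 97, 2021.

\bibitem[FFN25]{FFN25} W. Fang, É. Fusy and P. Nadeau. Tamari intervals and blossoming trees. arXiv:2312.13159.

\bibitem[GJ97]{GJ97} I. P. Goulden and D. M. Jackson. Transitive factorisations into transpositions and holomorphic mappings on the sphere. \emph{Proc. Amer. Math. Soc.} 125, 1997.

\bibitem[GJV05]{GJV05} I. P. Goulden, D. M. Jackson and R. Vakil. Towards the geometry of double Hurwitz numbers. \emph{Adv. Math.} 198, 2005.

\bibitem[Pon19]{Pon19} V. Pons. The rise-contact involution on Tamari intervals. \emph{Electron. J. Combin.} 26(2), P2.32, 2019.

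\bibitem[Sch25]{Sch25} J. Schabanel. Slit-Slide-Sew bijections for planar bipartite maps with prescribed degrees. arXiv:2502.07582.

\bibitem[Sch97]{Sch97} G. Schaeffer. Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees. \emph{Electron. J. Combin.} 4(1), R20, 1997.

\bibitem[Tak12]{Tak12} K. Takasaki. Generalized string equations for double Hurwitz numbers. \emph{J. Geom. Phys.} 62, 2012.

\end{thebibliography}

\end{document}
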